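\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathrel{\mathcal{R}}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Label}{{\sf L}}
\newcommand{\Dist}{{\sf Dist}}
\newcommand{\Supp}{{\sf Supp}}
\newcommand{\Maj}{{\sf Maj}}
\newcommand{\Pre}{{\sf Pre}}
\newcommand{\Val}{{\sf Val}}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Weak and Branching Distribution Bisimilarity\\ in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weak distribution bisimilarity is the standard compositional equivalence for Markov automata, and the contextual equivalence for systems that combine nondeterminism, probability and silent steps.
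It relates distributions over states, and the known decision procedures take exponential time.
We show that it is decidable in polynomial time, and in fact {\sf P}-complete.
The same holds for branching distribution bisimilarity.
For both relations we compute, in polynomial time, an equivalent automaton with the least possible number of states.
The algorithm grows a vector space of invariants, which it obtains as values of optimal stopping problems.
In contrast, we observe that the one-sided relation, probabilistic forward simulation, is undecidable, and so is every relation between it and trace refinement.
\end{abstract}

\section{Introduction}

We consider probabilistic automata in the sense of Segala~\cite{Segala95}, that is, Markov decision processes (MDPs) whose transitions carry labels.
One label, $\tau$, is silent.
An observer sees the other labels but cannot tell when silent steps happen.
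For example, let $u$ and $v$ be states that can emit only $a$ and only $b$, respectively.
Let $s$ be a state whose single transition is silent and leads to $u$ or $v$ with probability $\frac12$ each.
No observer can distinguish the state $s$ from the distribution $\frac12u+\frac12v$.
However, $s$ differs both from $u$ and from $v$, so an equivalence between states cannot express this.
If we give $s$ an additional $a$-transition, then its silent step discards an option, and $s$ is no longer equivalent to $\frac12u+\frac12v$.

The most obvious way to compare such systems is by their sets of trace distributions.
Without nondeterminism this is efficiently decidable by linear algebra~\cite{Schutzenberger61,Tzeng92}.
Doyen, Henzinger and Raskin~\cite{DHR08} asked about the nondeterministic case.
Fijalkow, Kiefer and Shirmohammadi~\cite{FKS20} showed that trace refinement and trace equivalence are then undecidable, and that refinement becomes efficiently decidable if the specification is a Markov chain.
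This leaves a basic question for verification: which relations imply trace equivalence, abstract from internal coin tosses, and can be decided efficiently when \emph{both} systems are nondeterministic?

The main candidate is \emph{weak distribution bisimilarity}, introduced by Eisentraut, Hermanns and Zhang~\cite{EHZ10} together with Markov automata.
Deng and Hennessy~\cite{DH13} proved that it coincides with reduction barbed congruence, so it is the equivalence determined by observation in arbitrary contexts.
It is also used in the semantics of generalised stochastic Petri nets~\cite{EHKZ13}.
A finer, \emph{branching} version was introduced by van Glabbeek, Groote and de Vink~\cite{GGV19,GGV23}.

The complexity of these relations has remained open.
For the older, state-based weak probabilistic bisimilarity, which cannot eliminate the coin toss in our example, the exponential algorithm of Cattani and Segala~\cite{CS02} was improved to a polynomial one by Hermanns and Turrini~\cite{HT12}.
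Weak distribution bisimilarity was shown decidable by Eisentraut et al.~\cite{EHKTZ13} and by Schuster and Siegle~\cite{SS14}.
Both procedures take exponential time.
The obstacle is that one must find the \emph{vanishing} states, such as $s$ above, and the silent transitions that resolve them.
These depend on the relation being computed, and the procedures search through the possibilities.
We know of no better bound, and of no polynomial-time algorithm for the branching version.

In this paper we settle both cases.

\begin{thm}\label{thm-main}
Weak distribution bisimilarity and branching distribution bisimilarity of finite probabilistic automata are decidable in polynomial time.
Both problems are {\sf P}-complete.
\end{thm}

The theorem applies to Markov automata and to labelled MDPs, with arbitrary cycles of silent transitions.
It also yields polynomial-time state minimisation (Corollary~\ref{cor-min}).
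We complement it by showing that there is no one-sided analogue: every relation between probabilistic forward simulation and trace refinement is undecidable (Theorem~\ref{thm-undec}).
That proof is a short adaptation of the reduction in~\cite{FKS20}.

Like the algorithms in~\cite{Tzeng92,HKK14,FKS20}, ours grows a vector space $W$ of linear functions that take equal values on bisimilar distributions.
The new ingredient is to keep $W$ spanned by \emph{superharmonic} functions, which silent transitions cannot increase.
Their sum is a potential that strictly decreases along every silent transition that $W$ can detect.
Perturbing this potential, we show that optimal stopping along the undetected transitions produces further invariants.
Once these are in $W$, the space $W$ maps the distributions onto a simplex, and the states not mapped to a vertex are the candidates for being vanishing.
No search is needed.
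Polynomially many linear programs then either confirm that $W$ defines a bisimulation or produce a new invariant.

We use the flow description of weak transitions from~\cite{HT12}.
The distinction between vanishing and non-vanishing states comes from~\cite{EHKTZ13,SS14}, and the related stable distributions appear in~\cite{GGV23}.
Least superharmonic majorants are a classical tool in optimal stopping~\cite{Shiryaev78}.
The distribution-based bisimilarity of~\cite{HKK14,FKS20} is a different relation, without silent steps and without clause (B1) below.
Our results do not determine its complexity.

\section{Preliminaries}

Let $Q$ be a finite set.
A \emph{measure} on $Q$ is a vector $\mu\in\Reals_{\ge0}^Q$, with mass $\norm{\mu}=\sum_s\mu(s)$ and support $\Supp(\mu)$.
We write $\Dist(Q)$ for the measures of mass $1$, and $\delta_s$ for the Dirac distribution on $s$.
Functions on $Q$ are extended linearly: $g(\mu)=\sum_s\mu(s)g(s)$.
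We compare functions pointwise, and $\mathbf 1_C$ is the indicator function of $C\subseteq Q$.

\subsection{Probabilistic Automata}

An \emph{automaton} $\A$ consists of a finite set $Q$ of states, a finite set $\Label\ni\tau$ of labels, and a finite set of transitions $s\step{a}\gamma$ with $s\in Q$, $a\in\Label$ and $\gamma\in\Dist(Q)$.
We write $s_e$ and $\gamma_e$ for the source and target of a transition $e$, and $T$ for the set of silent transitions, those labelled $\tau$.
Probabilities are rational and written in binary.
To compare two automata we take their disjoint union.

We assume that every state has the loop $s\step{\tau}\delta_s$.
This only serves to treat idling as a silent step.

Two other models reduce to this one.
In a labelled MDP~\cite{FKS20}, a move is a distribution over pairs $(a,s')$ of a label and a state.
We make these pairs new states, each with an $a$-transition to $\delta_{s'}$, and make the move a silent transition.
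For a Markov automaton, weak bisimilarity is defined in~\cite{EHZ10} by first replacing the timed transitions of each stable state by one transition labelled with its exit rate.
Both translations take polynomial time.

For measures $\mu,\nu$ we write $\mu\step{a}\nu$, and speak of a \emph{step}, if there are numbers $x_e\ge0$, indexed by the $a$-transitions, such that $\mu=\sum_ex_e\delta_{s_e}$ and $\nu=\sum_ex_e\gamma_e$.

Let $E\subseteq T$.
We write $\mu\Rightarrow_E\nu$ if $\nu$ is the outcome of a strategy that starts in $\mu$, takes only transitions from $E$, and stops almost surely.
Formally, there are measures $\sigma_k\le\mu_k$ for $k\ge0$ such that $\mu_0=\mu$, there are steps $\mu_k-\sigma_k\step{\tau}\mu_{k+1}$ using only $E$, and $\nu=\sum_k\sigma_k$ has mass $\norm{\mu}$.
We abbreviate $\Rightarrow_T$ to $\Rightarrow$.
The following is a version of the flow characterisation in~\cite{HT12}.

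\begin{lem}\label{lem-flow}
For measures $\mu,\nu$ we have $\mu\Rightarrow_E\nu$ if and only if $\nu-\mu=\sum_{e\in E}x_e(\gamma_e-\delta_{s_e})$ for some $x_e\ge0$.
\end{lem}

\begin{proof}
Let $\mu\Rightarrow_E\nu$.
The vectors $\sum_{k<n}\sigma_k+\mu_n-\mu$ lie in the closed cone generated by the vectors $\gamma_e-\delta_{s_e}$.
Since $\norm{\mu_n}\to0$, they converge to $\nu-\mu$.

Conversely, given the $x_e$, define
\[
z=\nu+\sum_ex_e\delta_{s_e}=\mu+\sum_ex_e\gamma_e .
\]
In a state $s$ with $z(s)>0$, stop with probability $\nu(s)/z(s)$ and take each transition $e$ from $s$ with probability $x_e/z(s)$.
In the other states, stop.
The substochastic matrix $P$ of this strategy satisfies $z=\mu+zP$, so $\sum_k\mu P^k\le z$.
Hence the strategy stops almost surely, and its outcome is at most $\nu$.
The outcome has mass $\norm{\mu}=\norm{\nu}$, so it equals $\nu$.
\end{proof}

It follows that $\Rightarrow_E$ is reflexive, transitive, topologically closed, and preserved by nonnegative linear combinations.

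\subsection{Bisimilarity}

\begin{defi}\label{def-bisim}
A symmetric relation $\mathcal R$ on $\Dist(Q)$ is a \emph{weak bisimulation} if the following hold.
\begin{itemize}
\item[(B1)] If $\mu\R\nu$, then $\nu\Rightarrow\sum_{s\in\Supp(\mu)}\mu(s)\nu_s$ for some distributions $\nu_s$ with $\delta_s\R\nu_s$.
\item[(B2)] If $\delta_s\R\nu$ and $s\step{a}\gamma$ is a transition, then $\nu\Rightarrow\nu_1\step{a}\nu_2\Rightarrow\nu_3$ for some $\nu_1,\nu_2,\nu_3$ with $\gamma\R\nu_3$.
\end{itemize}
It is a \emph{branching bisimulation} if in (B2) we can moreover take $\delta_s\R\nu_1$ and $\nu_3=\nu_2$.
\end{defi}

In each case the identity is a bisimulation, and so is any union of bisimulations.
The largest one is called weak, respectively branching, \emph{distribution bisimilarity}.
We treat the two cases in parallel and write $\approx$ for whichever is under consideration.

The formulations in~\cite{EHZ10,DH13,EHKTZ13,GGV23} give the challenger more freedom, such as playing from arbitrary distributions or splitting them arbitrarily.
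Definition~\ref{def-bisim} is the least demanding form.
The relation we compute also answers these stronger challenges (Proposition~\ref{prop-sufficient}), so the difference does not affect the result.
In the branching case, as in the weak case, we allow silent moves of unbounded length that stop almost surely.

\subsection{Superharmonic Functions}

A function $g:Q\to\Reals$ is \emph{$E$-superharmonic} if $g(s_e)\ge g(\gamma_e)$ for all $e\in E$.
It is \emph{superharmonic} if this holds for $E=T$.
By Lemma~\ref{lem-flow},
\begin{equation}\label{eq-monotone}
\mu\Rightarrow_E\nu\quad\text{implies}\quad g(\mu)\ge g(\nu)\qquad\text{for $E$-superharmonic $g$.}
\end{equation}

For $b:Q\to\Reals$, let $\Maj_E\,b$ be the least $E$-superharmonic function $g\ge b$.
It exists because large constants qualify and the pointwise infimum of all such functions qualifies too.
It is the unique minimiser of $\sum_sg(s)$ under these linear constraints, so it is computable in polynomial time.
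We also define
\[
(\Pre_a\,g)(s)=\max\bigl(\{0\}\cup\{g(\gamma)\mid s\step{a}\gamma\text{ is a transition}\}\bigr).
\]
If $\mu\step{a}\nu$ then $(\Pre_a\,g)(\mu)\ge g(\nu)$.
Both $\Maj_E$ and $\Pre_a$ are monotone.

\begin{lem}\label{lem-dual}
Let $E_1,E_2\subseteq T$ and $a\in\Label$.
Let $V$ be a finite set, and let $\kappa:Q\to\Dist(V)$, $\mu\in\Dist(Q)$ and $\eta\in\Dist(V)$ be rational.
In polynomial time one can decide whether there are measures with
\[
\mu\Rightarrow_{E_1}\mu_1\step{a}\mu_2\Rightarrow_{E_2}\nu\qquad\text{and}\qquad\kappa(\nu)=\eta.
\]
If there are none, one can compute in polynomial time $g:V\to\mathbb Q$ such that
\[
\bigl(\Maj_{E_1}\Pre_a\,\Maj_{E_2}(g\circ\kappa)\bigr)(\mu)<g(\eta).
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem-flow}, the question is whether the following system has a nonnegative solution $x,x^1,x^2,\nu$, where $x$ is indexed by the $a$-transitions:
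\[
\sum_ex_e\delta_{s_e}=\mu+\sum_{e\in E_1}x^1_e(\gamma_e-\delta_{s_e}),\qquad
\nu=\sum_ex_e\gamma_e+\sum_{e\in E_2}x^2_e(\gamma_e-\delta_{s_e}),\qquad
\kappa(\nu)=\eta.
\]
If it has none, Farkas' lemma gives $y_1,y_2:Q\to\mathbb Q$ and $g:V\to\mathbb Q$ such that
\begin{itemize}
\item $y_i$ is $E_i$-superharmonic for $i=1,2$, and $y_2\ge g\circ\kappa$;
\item $y_1(s)\ge y_2(\gamma)$ for all transitions $s\step{a}\gamma$;
\item $y_1(\mu)<g(\eta)$.
\end{itemize}
A solution or such a certificate can be found in polynomial time~\cite{Schrijver86}.
Adding the same constant to $y_1,y_2,g$ preserves all three conditions, so we may assume $y_1\ge0$.
Then $\Maj_{E_2}(g\circ\kappa)\le y_2$, and $\Pre_a\,y_2\le y_1$, and $\Maj_{E_1}y_1=y_1$.
Monotonicity gives the claim.
\end{proof}

\section{Undecidability Results}

Before turning to bisimilarity, we show that its one-sided version cannot be decided.

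A \emph{forward simulation}~\cite{Segala95} is a relation $\mathcal R\subseteq Q\times\Dist(Q)$ with the following property: if $s\R\nu$ and $s\step{a}\gamma$, then $\nu\Rightarrow\step{a}\Rightarrow\sum_t\gamma(t)\nu_t$ for some $\nu_t$ with $t\R\nu_t$ for all $t\in\Supp(\gamma)$.
Write $s\preceq_{\sf fs}s'$ if some forward simulation relates $s$ to $\delta_{s'}$.
Write $s\preceq_{\sf max}s'$ if, for every word $w$ of visible labels, the supremum over all strategies of the probability that the trace starts with $w$ is at least as large from $s'$ as from $s$.

Trace refinement lies between $\preceq_{\sf fs}$ and $\preceq_{\sf max}$.
Forward simulation characterises the largest precongruence contained in trace refinement~\cite{LSV07}, and simulations of this kind characterise may testing~\cite{DGHM09}.
By (B1) and (B2), bisimilar states simulate each other, so they are trace equivalent.

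\begin{thm}\label{thm-undec}
Let $\preceq$ be any relation with ${\preceq_{\sf fs}}\subseteq{\preceq}\subseteq{\preceq_{\sf max}}$.
It is undecidable whether $s\preceq s'$, and also whether both $s\preceq s'$ and $s'\preceq s$.
This holds even without silent transitions other than the loops.
\end{thm}

\begin{proof}
As in~\cite{FKS20}, we reduce from universality of probabilistic word acceptors.
An acceptor has states $Q_0$, an initial distribution $\mu_0$, a transition function $\Delta:Q_0\times\{a,b\}\to\Dist(Q_0)$ and final states $F$.
Let $\mu_w$ be its distribution after reading $w$, and let $P(w)=\sum_{q\in F}\mu_w(q)$.
It is undecidable whether $P(w)\ge\frac12$ for all $w$~\cite{Paz71}.

We add states $s,s',p,y,n$ and take the following transitions, for $q\in Q_0$ and $x\in\{a,b\}$:
\begin{gather*}
q\step{x}\Delta(q,x),\qquad q\step{c}\delta_n,\qquad q\step{c}\delta_y\ \text{ if }q\in F,\qquad y\step{d}\delta_y,\\
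p\step{x}\delta_p,\qquad p\step{c}\tfrac12\delta_y+\tfrac12\delta_n,\qquad
s\step{\#}\delta_p,\qquad s\step{\#}\mu_0,\qquad s'\step{\#}\mu_0 .
\end{gather*}
Clearly $s'\preceq_{\sf fs}s$.
If $P(w)\ge\frac12$ for all $w$, then $\mu_w\step{c}\frac12\delta_y+\frac12\delta_n$ for all $w$.
Hence the pairs $(s,\delta_{s'})$, $(p,\mu_w)$ for all $w$, and $(t,\delta_t)$ for all states $t$ form a forward simulation.
If instead $P(w)<\frac12$ for some $w$, then the trace $\#wcd$ can be produced with probability $\frac12$ from $s$, but with probability at most $P(w)$ from $s'$.
So $s\not\preceq_{\sf max}s'$.
\end{proof}

\section{Invariants}\label{sec-invariants}

We call $g:Q\to\Reals$ an \emph{invariant} if $\mu\approx\nu$ implies $g(\mu)=g(\nu)$.
The invariants form a vector space that contains the constants.
In Subsection~\ref{subsec-stopping} we construct invariants by optimal stopping.
In Subsection~\ref{subsec-simplex} we use them to identify the vanishing states.

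\subsection{Invariants from Optimal Stopping}\label{subsec-stopping}

Call $b:Q\to\Reals$ \emph{defended} if whenever $\delta_s\approx\nu$ there is $\bar\nu$ with $\nu\Rightarrow\bar\nu$ and $b(\bar\nu)\ge b(s)$.
Every invariant is defended.

\begin{lem}\label{lem-defended}
If $b$ is defended, then $\Maj_T\,b$ is an invariant.
\end{lem}

\begin{proof}
Let $G=\Maj_T\,b$, and define $G'(s)=\inf\{G(\nu)\mid\delta_s\approx\nu\}$.
By (B1) and~\eqref{eq-monotone},
\begin{equation}\label{eq-Gprime}
\mu\approx\nu\quad\text{implies}\quad G(\nu)\ge\sum_s\mu(s)G(\nu_s)\ge G'(\mu).
\end{equation}

We claim that $G'$ is a superharmonic majorant of $b$.
Let $\delta_s\approx\nu$.
Since $b$ is defended, we have $G(\nu)\ge G(\bar\nu)\ge b(\bar\nu)\ge b(s)$.
Taking the infimum over $\nu$ gives $G'\ge b$.
Next, let $s\step{\tau}\gamma$ be a transition.
By (B2) there is $\nu'$ with $\nu\Rightarrow\nu'$ and $\gamma\approx\nu'$.
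By \eqref{eq-monotone} and~\eqref{eq-Gprime} we have $G(\nu)\ge G(\nu')\ge G'(\gamma)$.
Hence $G'(s)\ge G'(\gamma)$, which proves the claim.

By minimality, $G\le G'$.
So \eqref{eq-Gprime} shows that $\mu\approx\nu$ implies $G(\nu)\ge G(\mu)$.
Equality follows by symmetry.
\end{proof}

A vector space $W\subseteq\Reals^Q$ is \emph{admissible} if it contains the constants, consists of invariants, and is spanned by superharmonic functions.
Sums of admissible spaces are admissible.
We write $\mu\equiv_W\nu$ if $g(\mu)=g(\nu)$ for all $g\in W$.
A silent transition $s\step{\tau}\gamma$ is \emph{inert} if $\delta_s\equiv_W\gamma$.
Let $I\subseteq T$ denote the set of inert transitions; it depends on $W$.

Let $g_0\in W$ be the sum of finitely many superharmonic functions that span $W$.
A transition in $T\setminus I$ strictly decreases one of these functions and increases none.
Therefore
\begin{equation}\label{eq-potential}
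g_0(s_e)=g_0(\gamma_e)\ \text{ for }e\in I,\qquad g_0(s_e)>g_0(\gamma_e)\ \text{ for }e\in T\setminus I.
\end{equation}

An inert transition need not preserve bisimilarity, since $W$ may still be too small to detect its effect.
The following lemma shows that optimal stopping along inert transitions nevertheless yields invariants.

\begin{lem}\label{lem-inert}
Let $W$ be admissible and $b:Q\to\Reals$.
Suppose that whenever $\delta_s\approx\nu$ there is $\bar\nu$ with
\[
\nu\Rightarrow\bar\nu,\qquad\bar\nu\equiv_W\delta_s,\qquad b(\bar\nu)\ge b(s).
\]
Then $W+\Reals\cdot\Maj_I\,b$ is admissible.
\end{lem}

\begin{proof}
Let $u=\Maj_I\,b$.
By~\eqref{eq-potential}, the function $g_0+\varepsilon u$ is superharmonic for sufficiently small $\varepsilon>0$.
Fix such an $\varepsilon$ and let $G=\Maj_T(g_0+\varepsilon b)$.
Since $u\ge b$, we have $G\le g_0+\varepsilon u$.
On the other hand, $(G-g_0)/\varepsilon$ is at least $b$, and it is $I$-superharmonic by~\eqref{eq-potential}.
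So it is at least $u$.
We conclude that
\[
g_0+\varepsilon u=\Maj_T(g_0+\varepsilon b).
\]
By the hypothesis, $g_0+\varepsilon b$ is defended.
So by Lemma~\ref{lem-defended}, $g_0+\varepsilon u$ is a superharmonic invariant.
Together with $W$ it spans $W+\Reals u$.
\end{proof}

We now fix notation that covers both bisimilarities.
Put
\[
(E_1,E_2)=\begin{cases}(T,T)&\text{in the weak case,}\\ (I,\emptyset)&\text{in the branching case.}\end{cases}
\]
An \emph{$a$-move} from $\mu$ to $\nu$ is a sequence $\mu\Rightarrow_{E_1}\mu_1\step{a}\mu_2\Rightarrow_{E_2}\nu$.
Nonnegative linear combinations of $a$-moves are $a$-moves.
We define
\[
\Val_a\,g=\Maj_{E_1}\Pre_a\,\Maj_{E_2}\,g .
\]
Note that
\begin{equation}\label{eq-val}
(\Val_a\,g)(s)\ge g(\gamma)\qquad\text{for every transition }s\step{a}\gamma.
\end{equation}

\begin{lem}\label{lem-val}
Let $W$ be admissible, $g\in W$ and $a\in\Label$.
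Then $W+\Reals\cdot\Maj_{E_2}\,g+\Reals\cdot\Val_a\,g$ is admissible.
\end{lem}

\begin{proof}
Let $g'=\Maj_{E_2}\,g$ and $b=\Pre_a\,g'$.
In the weak case, $g'$ is a superharmonic invariant by Lemma~\ref{lem-defended}.
In the branching case, $g'=g$.

Let $\delta_s\approx\nu$.
If $b(s)=0$, put $\bar\nu=\nu$; then $b(\bar\nu)\ge b(s)$ because $b\ge0$.
Otherwise $b(s)=g'(\gamma)$ for some transition $s\step{a}\gamma$.
Take $\nu_1,\nu_2,\nu_3$ from (B2) and put $\bar\nu=\nu_1$.
Then
\[
b(\bar\nu)\ge g'(\nu_2)\ge g'(\nu_3)=g'(\gamma)=b(s).
\]
The second inequality holds by~\eqref{eq-monotone} in the weak case, and because $\nu_3=\nu_2$ in the branching case.

So $b$ is defended, and in the weak case Lemma~\ref{lem-defended} completes the proof.
In the branching case we also have $\delta_s\approx\bar\nu$, so Lemma~\ref{lem-inert} applies.
\end{proof}

\subsection{From a Polytope to a Simplex}\label{subsec-simplex}

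Let $W$ be admissible.
Evaluating a basis of $W$ gives a linear map $\pi$ that sends $\Dist(Q)$ onto a polytope.
For each vertex of this polytope, the states $s$ such that $\pi(\delta_s)$ is that vertex form a nonempty set, which we call a \emph{class}.
Let $V$ be the set of classes.
A \emph{vertex state} is a state that belongs to a class.
Since vertices are extreme points,
\begin{equation}\label{eq-extreme}
s\in C\in V\ \text{ and }\ \nu\equiv_W\delta_s\quad\text{imply}\quad\Supp(\nu)\subseteq C .
\end{equation}
In particular, inert transitions never leave a class.
For $C\in V$ define
\[
\kappa_C=\Maj_I\,\mathbf 1_C .
\]
Intuitively, $\kappa_C(s)$ is the largest probability of reaching $C$ from $s$ by inert transitions.

\begin{lem}\label{lem-kappa}
For every $C\in V$, the space $W+\Reals\kappa_C$ is admissible.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem-inert} to $b=\mathbf 1_C$ with $\bar\nu=\nu$.
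If $\delta_s\approx\nu$ then $\nu\equiv_W\delta_s$.
For $s\in C$ we get $b(\nu)=1$ by~\eqref{eq-extreme}, and for $s\notin C$ we have $b(\nu)\ge0=b(s)$.
\end{proof}

We call $W$ \emph{simplicial} if it is admissible and $\kappa_C\in W$ for all $C\in V$.

\begin{lem}\label{lem-simplex}
Let $W$ be simplicial, and let $\kappa(s)=(\kappa_C(s))_{C\in V}$.
\begin{enumerate}
\item[(1)] The map $\kappa$ sends $Q$ into $\Dist(V)$, with $\kappa(s)=\delta_C$ for $s\in C$.
We have $W=\{g\circ\kappa\mid g:V\to\Reals\}$.
\item[(2)] For every measure $\nu$ there is a measure $\hat\nu$ on vertex states with $\nu\Rightarrow_I\hat\nu$, and hence $\kappa(\hat\nu)=\kappa(\nu)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $0\le\kappa_C\le1$, and $\kappa_C=1$ on $C$.
Suppose that $Z\subseteq Q\setminus C$ is a set that inert transitions never leave.
Setting $\kappa_C$ to $0$ on $Z$ gives another $I$-superharmonic majorant of $\mathbf 1_C$.
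By minimality, $\kappa_C$ vanishes on $Z$.
In particular it vanishes on all classes other than $C$.

(1) A function in $W$ is constant on each class, and is determined by these constants.
So every $g\in W$ equals $\sum_Cg(C)\kappa_C$.
Taking $g=1$ gives $\sum_C\kappa_C=1$.

(2) Let $Z$ be the set of states from which no path of inert transitions leads to a vertex state.
All $\kappa_C$ vanish on $Z$, so $Z$ is empty by (1).
In each non-vertex state, choose an inert transition that has positive probability of decreasing the length of a shortest such path.
Following these transitions, we reach a vertex state almost surely, and we stop there.
\end{proof}

From now on we identify a simplicial space $W$ with $\Reals^V$.
Then $\mu\equiv_W\nu$ means $\kappa(\mu)=\kappa(\nu)$.

\section{Deciding Bisimilarity}

In this section we prove Theorem~\ref{thm-main}.
First we give a condition, checkable by linear programming, under which $\equiv_W$ is a bisimulation.
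Then we show how to enlarge $W$ when the condition fails.

\subsection{A Sufficient Condition for Bisimilarity}

Let $W$ be simplicial.
The \emph{quotient} $\B$ is the automaton with state set $V$ that has a transition $C\step{a}\kappa(\gamma)$ for each transition $s\step{a}\gamma$ of $\A$ with $s\in C$.
Transitions from non-vertex states are dropped.
The inert transitions of $\B$ are the images of the inert transitions of $\A$, namely the loops $C\step{\tau}\delta_C$.
Moves and operators in $\B$ are defined as in $\A$, and we mark the operators with a superscript $\B$.
In the branching case, an $a$-move of $\B$ is just an $a$-step.

We consider two tests.
\begin{itemize}
\item[(T1)] For each transition $s\step{a}\gamma$ of $\A$, there is an $a$-move of $\B$ from $\kappa(s)$ to $\kappa(\gamma)$.
\item[(T2)] For each transition $C\step{a}\eta$ of $\B$ and each $t\in C$, there is an $a$-move of $\A$ from $\delta_t$ to some $\nu$ with $\kappa(\nu)=\eta$.
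\end{itemize}
Together they consist of polynomially many instances of Lemma~\ref{lem-dual}.

\begin{prop}\label{prop-sufficient}
Suppose that {\rm(T1)} and {\rm(T2)} hold, and let $\kappa(\mu)=\kappa(\nu)$.
\begin{enumerate}
\item[(1)] If $\mu=\sum_i\mu_i$ is a finite sum of measures, then $\nu\Rightarrow_I\sum_i\nu_i$ for some measures $\nu_i$ with $\kappa(\nu_i)=\kappa(\mu_i)$.
\item[(2)] If there is an $a$-move from $\mu$ to $\mu'$, then there is an $a$-move from $\nu$ to some $\nu'$ with $\kappa(\nu')=\kappa(\mu')$.
\end{enumerate}
Consequently $\equiv_W$ is a bisimulation.
\end{prop}

\begin{proof}
(1) Take $\hat\nu$ from Lemma~\ref{lem-simplex}.
For $t\in C$ with $\kappa_C(\mu)>0$ put $\nu_i(t)=\hat\nu(t)\,\kappa_C(\mu_i)/\kappa_C(\mu)$, and put $\nu_i(t)=0$ for all other states $t$.

(2) We project the move to $\B$ and then lift it back to $\A$.

\emph{Projection.}
By (T1) and linearity, $\kappa$ maps every $a$-step of $\A$ to an $a$-move of $\B$.
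In the branching case this suffices, because $\Rightarrow_I$ does not change $\kappa$.
In the weak case, (T1) also shows that $\kappa(s_e)\Rightarrow\kappa(\gamma_e)$ in $\B$ for all $e\in T$.
By Lemma~\ref{lem-flow}, applied in both automata, $\kappa$ maps $\Rightarrow$ to $\Rightarrow$.
So in either case there is an $a$-move of $\B$ from $\kappa(\nu)=\kappa(\mu)$ to $\kappa(\mu')$.

\emph{Lifting a step.}
Let $\rho$ be a measure on $Q$, and let $\kappa(\rho)\step{a}\eta$ be a step of $\B$ with weights $x_e$.
As in (1), we have $\rho\Rightarrow_I\sum_e\rho_e$, where $\rho_e$ has mass $x_e$ and is supported on the class that is the source of $e$.
Each state in the support of $\rho_e$ answers $e$ by (T2).
Summing these answers and using $I\subseteq E_1$, we obtain an $a$-move from $\rho$ to some $\rho'$ with $\kappa(\rho')=\eta$.
This completes the branching case.

\emph{Lifting $\Rightarrow$ in the weak case.}
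Let $\kappa(\rho)\Rightarrow\eta$ in $\B$.
If we let the mass that has already stopped take the silent loops, we obtain steps $\kappa(\rho)=\eta_0\step{\tau}\eta_1\step{\tau}\cdots$ with $\eta_n\to\eta$.
Lifting them one after another gives $\rho\Rightarrow\rho_n$ with $\kappa(\rho_n)=\eta_n$.
The $\rho_n$ have an accumulation point $\rho'$.
We have $\kappa(\rho')=\eta$, and $\rho\Rightarrow\rho'$ because $\Rightarrow$ is closed.
Lifting the three parts of the $a$-move in turn proves (2).

Finally, (B1) follows from (1), and (B2) follows from (2).
In the branching case, the first part of the answering move is inert, so $\nu_1\equiv_W\nu$ as required.
\end{proof}

\subsection{Finding a New Invariant}

If (T1) fails, Lemma~\ref{lem-dual} gives a function that separates values in $\B$.
We need an invariant of $\A$.
The next lemma connects the two, using the potential $g_0$ once more.

\begin{lem}\label{lem-quotient}
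Let $W$ be simplicial, $E\in\{\emptyset,I,T\}$ and $b:Q\to\Reals$.
Define $\bar b(C)=\max_{s\in C}b(s)$.
If $\Maj_E\,b\in W$, then $\Maj_E\,b\le\Maj^\B_E\,\bar b$.
\end{lem}

\begin{proof}
Let $G=\Maj_E\,b$ and $H=\Maj^\B_E\,\bar b$, both viewed as functions on $V$.
Suppose that $d=\max_{C\in V}(G(C)-H(C))$ is positive.
Among the classes attaining $d$, choose $C$ with $g_0(C)$ least.

For $s\in C$ we have $b(s)\le H(C)<G(s)$.
We claim that some transition $e\in E\setminus I$ with $s_e\in C$ satisfies $G(s_e)=G(\gamma_e)$.
Otherwise, for small $\varepsilon>0$, the function $G-\varepsilon\mathbf 1_C$ would be an $E$-superharmonic majorant of $b$:
\begin{itemize}
\item inert transitions from $C$ stay in $C$, so both sides of their constraints drop by $\varepsilon$;
\item the other $E$-transitions from $C$ have slack;
\item for transitions from outside $C$, only the right-hand side can drop.
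\end{itemize}
This would contradict the minimality of $G$.

Let $\eta=\kappa(\gamma_e)$.
Then $G(C)=G(\eta)$, and $H(C)\ge H(\eta)$ because $C\step{\tau}\eta$ is the image of $e$ in $\B$.
So $(G-H)(\eta)\ge d$, and every class in $\Supp(\eta)$ attains $d$.
By~\eqref{eq-potential} we have $g_0(\eta)<g_0(C)$.
Hence one of these classes has a smaller value of $g_0$ than $C$, a contradiction.
\end{proof}

\begin{prop}\label{prop-progress}
Let $W$ be simplicial, and suppose that {\rm(T1)} or {\rm(T2)} fails.
From $\A$ and $\kappa$ one can compute in polynomial time $g\in W$ and $a\in\Label$ such that $\Maj_{E_2}\,g$ and $\Val_a\,g$ do not both lie in $W$.
\end{prop}

\begin{proof}
Suppose that (T2) fails for $t\in C$ and the image of a transition $s\step{a}\gamma$ with $s\in C$.
Lemma~\ref{lem-dual} gives $g\in W$ with $(\Val_a\,g)(t)<g(\gamma)$.
By~\eqref{eq-val}, $(\Val_a\,g)(s)\ge g(\gamma)$.
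So $\Val_a\,g$ is not constant on $C$, and therefore it is not in $W$.

Suppose that (T1) fails for $s\step{a}\gamma$.
Lemma~\ref{lem-dual}, applied to $\B$ with the map $C\mapsto\delta_C$, gives $g\in W$ with
\[
(\Val^\B_a\,g)(\kappa(s))<g(\gamma).
\]
Assume that both $g'=\Maj_{E_2}\,g$ and $\Val_a\,g$ lie in $W$.
Lemma~\ref{lem-quotient} gives $g'\le\Maj^\B_{E_2}\,g$.
For $b=\Pre_a\,g'$ we have $\bar b=\Pre^\B_a\,g'$, by the definition of $\B$.
A second application of Lemma~\ref{lem-quotient} gives
\[
\Val_a\,g=\Maj_{E_1}\,b\le\Maj^\B_{E_1}\Pre^\B_a\,g'\le\Val^\B_a\,g .
\]
Hence $(\Val_a\,g)(s)<g(\gamma)$, contradicting~\eqref{eq-val}.
\end{proof}

\subsection{The Algorithm}

The algorithm starts with $W$ equal to the space of constant functions and repeats the following.
\begin{enumerate}
\item Compute the inert transitions, the classes, and the functions $\kappa_C$.
If some $\kappa_C$ is not in $W$, add it to $W$ and start the next round.
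\item Otherwise $W$ is simplicial.
If (T1) and (T2) hold, return $\kappa$ and $\B$.
\item Otherwise compute $g$ and $a$ by Proposition~\ref{prop-progress}, and add $\Maj_{E_2}\,g$ and $\Val_a\,g$ to $W$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
\emph{Correctness.}
By Lemmas \ref{lem-val} and~\ref{lem-kappa}, the space $W$ is always admissible.
So $\mu\approx\nu$ implies $\mu\equiv_W\nu$.
When the algorithm returns, the converse holds by Proposition~\ref{prop-sufficient}.
Thus
\[
\mu\approx\nu\quad\Longleftrightarrow\quad\kappa(\mu)=\kappa(\nu).
\]

\emph{Running time.}
Every round but the last increases the dimension of $W$, so there are at most $|Q|$ rounds.
We represent $W$ by the list of functions added so far.
Each round takes time polynomial in the size of $\A$ and of this list; in particular, whether $\pi(\delta_s)$ is a vertex is a linear program.

It remains to check that bit sizes do not compound from round to round.
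A function $\kappa_C$ is the unique optimum of a linear program whose coefficients are $0$, $1$ and probabilities of $\A$.
The space $W$ influences only the choice of the sets $I$ and $C$.
So the size of $\kappa_C$ is bounded by a fixed polynomial in the size of $\A$.
The functions added in Step~3 are computed in polynomial time from $\A$ and $\kappa$ alone, so they obey a fixed polynomial bound too.
The potential $g_0$ and the number $\varepsilon$ of Lemma~\ref{lem-inert} occur only in the proofs.

\emph{Hardness.}
Bisimilarity of finite labelled transition systems is {\sf P}-complete~\cite{BGS92}.
View such a system as an automaton with Dirac targets whose only silent transitions are the loops.
Then $\Rightarrow$ is the identity.
Assigning equal mass to each ordinary bisimilarity class is a branching, hence also a weak, bisimulation on distributions.
Conversely, (B1) shows that $\nu\approx\delta_s$ implies $\delta_t\approx\delta_s$ for all $t\in\Supp(\nu)$.
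With (B2) it follows that $\{(s,t)\mid\delta_s\approx\delta_t\}$ is an ordinary bisimulation.
So on Dirac distributions both of our relations coincide with ordinary bisimilarity.
\end{proof}

\subsection{Minimisation}

\begin{cor}\label{cor-min}
Given an automaton $\A$ and a distribution $\mu$, one can compute in polynomial time an automaton with a distribution that is bisimilar to $\mu$ and whose number of states is the least possible.
This holds for both bisimilarities.
\end{cor}

\begin{proof}
Let $\kappa$ and $\B$ be returned by the algorithm.
We take the part of $\B$ reachable from $\kappa(\mu)$, with the distribution $\kappa(\mu)$.

In the disjoint union of $\A$ and $\B$, add each state $C$ of $\B$ to the class $C$ and put $\kappa(C)=\delta_C$.
The quotient is still $\B$.
Lemma~\ref{lem-simplex}(2), (T1) and (T2) still hold, and these are the only facts used in the proof of Proposition~\ref{prop-sufficient}.
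Hence $\mu\approx\kappa(\mu)$.

Now let $\mu'$ be a distribution of another automaton $\A'$ with $\mu\approx\mu'$.
Run the algorithm on the disjoint union of $\A$ and $\A'$, obtaining $\kappa^+$ and $\B^+$.
By Lemma~\ref{lem-simplex}(2), $\kappa^+$ maps the distributions of $\A$ onto the face of the simplex spanned by the classes that meet $\A$.
Bisimilarity between distributions of $\A$ is unaffected by the presence of $\A'$, so $\kappa$ and $\kappa^+$ identify the same pairs of them.
Thus this face is affinely isomorphic to $\Dist(V)$, with vertices corresponding to vertices.
Under this identification, $\kappa=\kappa^+$ on $\A$, and every transition of $\B$ is a transition of $\B^+$.

It therefore suffices to show that every class reachable in $\B^+$ from $\kappa^+(\mu)=\kappa^+(\mu')$ contains a state of $\A'$.
For the classes in the support of $\kappa^+(\mu')$ this follows from Lemma~\ref{lem-simplex}(2).
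The property passes along the transitions of $\B^+$ by (T2) and the same lemma.
Since the classes are disjoint, $\A'$ has at least as many states as our automaton.
\end{proof}

\section{Conclusions}

We have shown that weak and branching distribution bisimilarity are {\sf P}-complete, and that the corresponding minimal automata can be computed in polynomial time.
So the contextual equivalence of Markov automata is tractable, whereas the contextual refinement derived from traces is undecidable.
The proof rests on superharmonic invariants, a perturbation argument for optimal stopping, and linear programming duality.

Our algorithm solves polynomially many linear programs, and we have not tried to optimise their number.
We leave open whether there is a strongly polynomial algorithm, at least for the branching case.

\end{document}
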